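\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}
\setlist[itemize]{itemsep=1pt,topsep=3pt}

\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GS}{$\G$-\textsc{Support}}
\newcommand{\PS}{\textsc{Planar Support}}
\newcommand{\Halt}{$p$-\textsc{Halt}}
\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\io}[1]{\mathrm{io}\text{-}\mathrm{#1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\size}[1]{\lVert #1\rVert}
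\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\upp}{up}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Ack}{Ack}
\newcommand{\proofparagraph}[1]{\medskip\emph{#1}}

\title{Planar supports of hypergraphs with few hyperedges\\ and optimal proof systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{support} of a hypergraph is a graph on its vertices in which every hyperedge induces a connected subgraph. For each fixed number~$m$ of hyperedges, the hypergraphs with a planar support can be recognized in linear time, but the proof of this fact is nonconstructive. Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge asked whether the problem is fixed-parameter tractable with respect to~$m$. We show that it is not, unless every language in NE agrees with a language in~E on infinitely many input lengths. We also identify the obstacle exactly: a single algorithm that takes polynomial time for each fixed~$m$ exists if and only if propositional logic has a p-optimal proof system. If the exponent of its running time is primitive recursive in~$m$, then $\cls{EXP}=\cls{NEXP}$. The lower bounds hold even for telling hypergraphs with a planar support from hypergraphs all of whose supports contain a subdivision of a fixed clique. This yields a dichotomy: under the assumption on NE, finding a support in a proper minor-closed class is fixed-parameter tractable with respect to~$m$ precisely if the class excludes a planar graph.
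\end{abstract}

\section{Introduction}

Diagrams that show how sets overlap are a basic tool of information visualization~\cite{AMA16}. In a common model, each element receives one cell of a subdivision of the plane, and the cells of each set have to form a connected region. Duality turns this into a question about graphs. A \emph{support} of a hypergraph $\Hyp=(V,\mathcal E)$ is a graph~$G$ with vertex set~$V$ such that $G[F]$ is connected for every $F\in\mathcal E$. A drawing of the above kind exists exactly if $\Hyp$ has a planar support~\cite{JP87,KKS08}, and deciding this is NP-complete~\cite{JP87}.

A legible diagram shows few sets, but it may show many elements. The natural parameter is therefore the number~$m$ of hyperedges. If $m$ is small, then most vertices have \emph{twins}, that is, other vertices lying in the same hyperedges. Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge~\cite{BKK24} discovered that twins can be indispensable for a planar support. They also derived from Dickson's lemma that, for each~$m$, boundedly many vertices from each class of twins suffice. So for every fixed~$m$ there is a linear-time algorithm, but the argument does not tell us how to obtain it from~$m$. They gave an explicit algorithm for $r$-outerplanar supports and left open whether the planar case is fixed-parameter tractable with respect to~$m$. We study this question for a general graph class~$\G$.

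\begin{quote}
\GS\\
\emph{Input:} A hypergraph $\Hyp$ with $n$ vertices and $m$ hyperedges.\\
\emph{Question:} Is some graph in $\G$ a support of $\Hyp$?
\end{quote}

\noindent
For the class of planar graphs, we call the problem \PS.

The usual routes to a negative answer are blocked. The problem is easy for each fixed~$m$, and W[1]-hardness would make every problem in W[1] nonuniformly fixed-parameter tractable. We show that the question is instead tied to an old problem of proof complexity. A propositional proof system is \emph{p-optimal} if the proofs of any other system can be translated into it in polynomial time. Kraj\'i\v{c}ek and Pudl\'ak~\cite{KP89} conjectured that no such system exists.

\begin{theorem}\label{thm:proofs}
There is an algorithm for \PS\ that runs in polynomial time for each fixed~$m$ if and only if there is a p-optimal proof system for the propositional tautologies.
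\end{theorem}

\noindent
Thus, if the conjecture holds, then the linear-time algorithms for the individual values of~$m$ cannot be merged into one algorithm, even if we allow an exponent that depends on~$m$ in an arbitrary way.

For running times whose dependence on~$m$ is computable, as in the definition of fixed-parameter tractability, assumptions about exponential time suffice. Planarity plays only a small part here. Call a graph class \emph{intermediate} if it contains all planar graphs and there is a graph~$K$ such that no member of the class contains a subdivision of~$K$. Examples are the planar graphs, the graphs of bounded genus, and the $K_t$-minor-free graphs for $t\ge5$. For a complexity class~C, the class $\io{C}$ consists of the languages that agree with some language in~C on all inputs of infinitely many lengths.

\begin{theorem}\label{thm:lower}
Let $\G$ be an intermediate class.
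\begin{enumerate}
\item Suppose that \GS\ can be solved in $f(m)\cdot|\Hyp|^{O(1)}$ time. If $f$ is computable, then $\cls{NE}\subseteq\io{E}$. If $f$ is primitive recursive, then $\cls{E}=\cls{NE}$.
\item Suppose that \GS\ can be solved in $|\Hyp|^{f(m)}$ time. If $f$ is computable, then $\cls{NEXP}\subseteq\io{EXP}$. If $f$ is primitive recursive, then $\cls{EXP}=\cls{NEXP}$.
\end{enumerate}
\end{theorem}

\noindent
Part~(i) answers the question of van Bevern et al.\ in the negative, provided that $\cls{NE}\not\subseteq\io{E}$. Some assumption is unavoidable, since \PS\ is in~NP. Moreover, part~(ii) has a near converse: if $\cls{E}=\cls{NE}$, then \PS\ can be solved in $|\Hyp|^{O(2^m)}$ time (Proposition~\ref{prop:converse}).

Together with known results on graphs of bounded treewidth, Theorem~\ref{thm:lower} classifies all minor-closed classes.

\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a minor-closed class other than the class of all graphs. If some planar graph is not in~$\G$, then \GS\ can be solved in $f(m)\cdot|\Hyp|$ time for a computable function~$f$. Otherwise, \GS\ is not fixed-parameter tractable with respect to~$m$, unless $\cls{NE}\subseteq\io{E}$.
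\end{theorem}

\noindent
All lower bounds come from one simulation (Theorem~\ref{thm:sim}). It shows that the sizes of the twin classes can serve as the arguments of an arbitrary monotone NP predicate on numbers written in unary, while $m$ is polynomial in the number of arguments.

\paragraph{Related work.}
Finding a 2-outerplanar support is NP-hard~\cite{BKMSV11}, and Devine~\cite{Dev26} recently proved that \PS\ is NP-complete for linear 3-uniform hypergraphs. These reductions use many hyperedges. On the positive side, supports with the minimum number of edges~\cite{CKN15} and $r$-outerplanar supports~\cite{BKK24} can be found in linear time for constant~$m$ (and~$r$) by removing twins.

The closest precursor of our simulation that we know is due to Kontchakov, Nenov, Pratt-Hartmann, and Zakharyaschev~\cite{KNPZ13}. They proved that it is undecidable whether a Boolean combination of equations and connectedness constraints can be satisfied by regions in the plane. The idea of forcing a sequence of regions through connectedness constraints and cyclically repeating colors appears in their work. Our setting differs in that only positive connectivity constraints are available, the number of vertices must be controlled exactly, and the support need not be planar.

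The link to proof systems passes through a parameterized halting problem studied by Nash, Remmel, and Vianu~\cite{NRV05} and by Chen and Flum~\cite{CF09,CF10a,CF12}; see~\cite{CMY24} for a recent account. Chen and Flum~\cite{CF10b} related further problems that are monotone in one unary number to optimal proof systems. Their examples come from logic and machine models, and we know of no earlier one from graph drawing. They also ruled out fixed-parameter algorithms for the halting problem under a strengthening of $\cls{P}\neq\cls{NP}$~\cite{CF09}. Our proof for computable~$f$ adapts their idea of working on a sparse set of input lengths. To reach all lengths for primitive recursive~$f$, we use several numbers at once, together with the well-known bad sequences of Ackermannian length~\cite{McA84,FFSS11}.

Finally, Fellows and Langston~\cite{FL94} showed that algorithms obtained from well-quasi-orders can often be made uniform. Theorem~\ref{thm:proofs} exhibits a natural problem for which this is unlikely to be possible.

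\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:uniform}, we state the simulation theorem and deduce Theorem~\ref{thm:proofs}. Sections~\ref{sec:lower} and~\ref{sec:minor} contain the proofs of Theorems~\ref{thm:lower} and~\ref{thm:dichotomy}. The simulation theorem is proved in Section~\ref{sec:sim}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We let $\N=\{0,1,\dots\}$ and $[d]=\{1,\dots,d\}$. For vectors, $x\le y$ is meant entrywise, and $x\wedge b$ arises from~$x$ by replacing each entry larger than~$b$ by~$b$. \emph{Dickson's lemma}~\cite{Dic13} states that every subset of $\N^d$ has finitely many minimal elements.

\paragraph{Hypergraphs.}
The size of a hypergraph $\Hyp$ with $n$ vertices and hyperedges $F_1,\dots,F_m$ is $|\Hyp|=n+m+\sum_i|F_i|$; we assume that it is at least two. We allow repeated hyperedges and hyperedges with at most one vertex, and we regard the empty graph as connected. Discarding such hyperedges does not change the supports.

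The \emph{profile} of $\Hyp$ is the vector $x=(x_S)_{S\subseteq[m]}$, where $x_S$ is the number of vertices~$v$ with $\{i\mid v\in F_i\}=S$. It determines $\Hyp$ up to isomorphism. For a given class~$\G$, a profile is \emph{feasible} if its hypergraph has a support in~$\G$.

\paragraph{Graphs.}
Graphs are finite and simple, and graph classes are closed under isomorphism. A class is \emph{closed under adding leaves} if attaching a new vertex of degree one to a member always yields a member. If $G$ is a support of~$\Hyp$ and we add to $\Hyp$ a twin of a vertex~$v$, then attaching the twin as a leaf to~$v$ yields a support of the new hypergraph.

\paragraph{Parameterized algorithms.}
A problem is \emph{fixed-parameter tractable} with respect to a parameter~$k$ if one algorithm solves all instances~$I$ in $f(k)\cdot|I|^{O(1)}$ time, where $f$ is computable. We also consider arbitrary functions~$f$, and running times of the form $|I|^{f(k)}$. We always assume that $f$ is nondecreasing. Replacing $f(k)$ by $\max_{i\le k}f(i)$ achieves this and preserves both computability and primitive recursiveness.

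\paragraph{Exponential time.}
On inputs of length~$\ell$, the classes E and NE allow deterministic and nondeterministic time $2^{O(\ell)}$, respectively, and EXP and NEXP allow time $2^{\ell^{O(1)}}$. The Ackermann function is given by $\Ack(0,\ell)=\ell+1$ and $\Ack(i,\ell)=\Ack(i-1,\cdot)^{(\ell+1)}(1)$, where the superscript denotes iteration. It is increasing in both arguments, and every primitive recursive function~$g$ satisfies $g(d)<\Ack(d,d)$ for all large~$d$.

\paragraph{Proof systems and halting.}
A \emph{proof system} is a polynomial-time computable function~$P$ whose range is the set of propositional tautologies. It is \emph{p-optimal} if, for every proof system~$P'$, there is a polynomial-time computable function~$T$ with $P(T(w))=P'(w)$ for all~$w$. The parameter of the following problem is the size~$|M|$ of the machine.

\begin{quote}
\Halt\\
\emph{Input:} A nondeterministic Turing machine $M$ and a number $t$ in unary.\\
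\emph{Question:} Does $M$ accept the empty input within $t$ steps?
\end{quote}

\begin{theorem}[Chen and Flum~\cite{CF10a,CF12}, building on~\cite{KP89,NRV05}]\label{thm:cf}
A p-optimal proof system exists if and only if some algorithm solves \Halt\ in $(|M|+t)^{f(|M|)}$ time for some, not necessarily computable, function~$f$.
\end{theorem}

\section{The existence of a uniform algorithm}\label{sec:uniform}

For fixed~$m$, a hypergraph is just a vector of numbers in unary, and increasing its positive entries cannot destroy a planar support. Our main tool says that every problem of this shape in~NP can be expressed by planar supports.

\begin{definition}[Vector language]
A \emph{vector language} is a set~$A$ of pairs $(p,y)$, where $p$ is a binary string and $y\in\N^d$ is written in unary. The dimension $d\ge1$ may vary from pair to pair. The \emph{parameter} of a pair is $\kappa=|p|+d+1$ and its \emph{size} is $\size{p,y}=\kappa+\sum_iy_i$. The \emph{upward closure} of~$A$ is
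\[A\up=\{(p,x)\mid (p,y)\in A\text{ for some $y\le x$ of the same dimension as $x$}\}.\]
\end{definition}

\begin{theorem}\label{thm:sim}
Let $K$ be a graph and let $A\in\cls{NP}$ be a vector language. Given a pair $(p,x)$ with parameter~$\kappa$, one can compute in $2^{\kappa^{O(1)}}\cdot\size{p,x}^{O(1)}$ time a list of connected hypergraphs, each with $\kappa^{O(1)}$ hyperedges, such that the following holds.
\begin{enumerate}
\item If $(p,x)\in A\up$, then some hypergraph in the list has a planar support.
\item If $(p,x)\notin A\up$, then every support of every hypergraph in the list contains a subdivision of~$K$.
\end{enumerate}
\end{theorem}

\noindent
The hidden constants depend only on $K$ and~$A$. We postpone the proof to Section~\ref{sec:sim} and use the theorem in the following form.

\begin{corollary}\label{cor:transfer}
Let $\G$ be intermediate and let $A\in\cls{NP}$ be a vector language. If \GS\ can be solved in $f(m)\cdot|\Hyp|^{O(1)}$ or in $|\Hyp|^{f(m)}$ time, then $A\up$ can be decided in $g(\kappa)\cdot\size{p,x}^{O(1)}$ or in $\size{p,x}^{g(\kappa)}$ time, respectively. Here, $g$ is nondecreasing and $g(\kappa)\ge\kappa$. If $f$ is computable or primitive recursive, then so is~$g$.
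\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sim} to a graph~$K$ witnessing that $\G$ is intermediate. Then $(p,x)\in A\up$ if and only if some hypergraph in the list has a support in~$\G$. Test all of them. As $\size{p,x}\ge2$, the running time is as claimed with $g(\kappa)=2^{\kappa^e}\cdot(f(\kappa^e)+1)$ for a large enough constant~$e$.
\end{proof}

For the reduction in the opposite direction, we need the truncation argument of van Bevern et al.~\cite{BKK24}. We repeat its short proof.

\begin{lemma}\label{lem:trunc}
Let $\G$ be closed under adding leaves, and consider profiles with $m$ hyperedges.
\begin{enumerate}
\item If $b\ge1$ and $x\wedge b$ is feasible, then $x$ is feasible.
\item There is a number $b_m\ge1$ such that $x\wedge b_m$ is feasible whenever $x$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\le y'$ have the same zero entries and $y$ is feasible, then so is~$y'$, because the additional twins can be attached as leaves. This gives~(i). For each set of zero entries, the feasible profiles with exactly these zero entries have finitely many minimal elements by Dickson's lemma. Let $b_m\ge1$ bound all entries of all these elements. A feasible~$x$ is at least some minimal element~$y$ with the same zero entries, and then $y\le x\wedge b_m$. This gives~(ii).
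\end{proof}

We do not know~$b_m$, so we try $b=1,2,\dots$ in turn and let \Halt\ tell us when to stop. The approach is reminiscent of the method of Valk and Jantzen~\cite{VJ85} for upward-closed sets.

\begin{theorem}\label{thm:equiv}
Let $\G\in\cls{NP}$ be intermediate and closed under adding leaves.
\begin{enumerate}
\item \GS\ can be solved in $|\Hyp|^{f(m)}$ time for some function~$f$ if and only if \Halt\ can be solved in $(|M|+t)^{g(|M|)}$ time for some function~$g$.
\item \GS\ can be solved in $f(m)\cdot|\Hyp|^{O(1)}$ time for some function~$f$ if and only if \Halt\ can be solved in $g(|M|)\cdot(|M|+t)^{O(1)}$ time for some function~$g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The \textsc{yes}-instances $(M,t)$ of \Halt\ form a vector language in NP of dimension one that equals its upward closure. Hence both ``only if'' statements follow from Corollary~\ref{cor:transfer}.

Conversely, suppose that we have an algorithm for \Halt. Given $\Hyp$, we compute its profile~$x$ and carry out the following two steps for $b=1,2,\dots$
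\begin{enumerate}[label=\arabic*.]
\item Test by exhaustive search whether $x\wedge b$ is feasible. If it is, then accept.
\item Construct a nondeterministic machine~$M$, depending only on $m$, $b$, and $x\wedge b$, that works as follows. It guesses a profile~$y$ with $y\wedge b=x\wedge b$, a graph~$G$, and a certificate for $G\in\G$. It accepts if the certificate is valid and $G$ is a support of the hypergraph with profile~$y$. If $x$ is feasible, then guessing $y=x$ lets $M$ accept within $t=(2^m+b+n)^e$ steps, where the constant~$e$ depends only on~$\G$. Solve \Halt\ on $(M,t)$. If the answer is no, then reject.
\end{enumerate}
Acceptance is correct by Lemma~\ref{lem:trunc}(i), and rejection is correct by the choice of~$t$.

We claim that the algorithm stops at the latest for $b=b_m$. If Step~1 does not accept in that round, then $x\wedge b_m$ is infeasible. By Lemma~\ref{lem:trunc}(ii), no $y$ with $y\wedge b_m=x\wedge b_m$ is feasible. So $M$ has no accepting run at all, and Step~2 rejects.

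Consequently, the number of rounds, the time for the exhaustive searches, and the sizes of all machines~$M$ are bounded by a function of~$m$. Each query has $t\le(2^m+b_m+n)^e$. This proves both ``if'' statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proofs}]
An algorithm takes polynomial time for each fixed~$m$ exactly if it takes $|\Hyp|^{f(m)}$ time for some function~$f$. The planar graphs satisfy the hypotheses of Theorem~\ref{thm:equiv}. Combine part~(i) of that theorem with Theorem~\ref{thm:cf}.
\end{proof}

\noindent
The same proof applies to graphs of bounded genus and to $K_t$-minor-free graphs for $t\ge5$.

\section{Lower bounds for computable running times}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we encode the words of a language in NEXP as vectors. The encodings have to be pairwise incomparable, so that taking the upward closure loses no information. This is easy for words of one length: we record a number together with its complement. For words of different lengths, Dickson's lemma limits what is possible in any fixed dimension. However, the limit is so remote that a very slowly growing dimension is enough. We use the following standard construction (compare~\cite{McA84,FFSS11}).

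\begin{lemma}\label{lem:bad}
For each $d\ge1$, there is a lexicographically strictly decreasing sequence $s^d_0,\dots,s^d_{\lambda(d)}$ in $\N^{d+1}$ with $\lambda(d)\ge\Ack(d,d)$ such that all entries of $s^d_\ell$ are at most $\ell+d+1$. Given $d$ and~$\ell$, one can compute $s^d_\ell$ or determine that $\ell>\lambda(d)$ in time polynomial in $d+\ell$.
\end{lemma}

\begin{proof}
Index the entries by $d,d-1,\dots,0$, from the most to the least significant, and let $s^d_0=(d+1,0,\dots,0)$. If $s^d_\ell\neq0$, then let $i$ be the least index of a nonzero entry. Obtain $s^d_{\ell+1}$ by decreasing entry~$i$ by one and, if $i>0$, setting entry $i-1$ to $\ell+1$. The sequence ends with the zero vector. All claims except the bound on $\lambda(d)$ are immediate.

Let $g_0(\ell)=\ell+1$ and $g_i(\ell)=g_{i-1}^{(\ell+1)}(\ell+1)$. Suppose that, at time~$\ell$, entry~$i$ is positive and all lower entries are zero. By induction on~$i$, at time $g_i(\ell)$ entry~$i$ is smaller by one and all other entries are as they were at time~$\ell$. Hence $\lambda(d)=g_d^{(d+1)}(0)$. Another induction on~$i$ gives $g_i(\ell)\ge\Ack(i,\ell)\ge\ell+1$. Thus $g_d^{(d)}(0)\ge d$ and $\lambda(d)\ge\Ack(d,d)$.
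\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be accepted in nondeterministic time $2^{O(\ell^c)}$, where $c\ge1$ is an integer; for part~(i), let $c=1$. For a binary word~$w$ of length $\ell\ge1$ that represents the number $\nu<2^\ell$, let
\[\code(w)=(\nu,\ 2^{\ell^c}-\nu).\]
The two entries sum to $2^{\ell^c}$. Therefore
\begin{equation}\label{eq:code}
\code(w')\le\code(w)\quad\text{implies}\quad |w'|<|w|\ \text{ or }\ w'=w.
\end{equation}

In each of the two cases below, we define a vector language $A\in\cls{NP}$ and take the function~$g$ from Corollary~\ref{cor:transfer}. We then map words~$w$ of suitable lengths~$\ell$, in $2^{O(\ell^c)}$ time, to pairs $(p,x)$ such that
\begin{equation}\label{eq:goal}
w\in L\iff(p,x)\in A\up,\qquad\size{p,x}=2^{O(\ell^c)},\qquad g(\kappa)\le\ell.
\end{equation}
By the corollary, we can then decide whether $w\in L$ in $2^{O(\ell)}$ time in part~(i) and in $2^{O(\ell^{c+1})}$ time in part~(ii). So it suffices to show that infinitely many lengths are suitable if $f$ is computable, and that all but finitely many are suitable if $f$ is primitive recursive.

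\proofparagraph{Computable functions.}
Let $A$ consist of the pairs $(p,\code(w))$ such that $w\in L$ and $p$ describes a deterministic machine that halts on the empty input after exactly $|w|$ steps. Such a pair has size at least $2^{|w|^c}$, so $A\in\cls{NP}$. By~\eqref{eq:code}, if $p$ halts after exactly $|w|$ steps, then $(p,\code(w))\in A\up$ if and only if $w\in L$.

Let $p_k$ describe a machine that has $k$ built in, computes $g(k+3)$, writes that many ones, and halts. For all $k$ beyond a constant~$k_0$, we can construct $p_k$ in time polynomial in~$k$ such that $|p_k|\le k$. Its running time~$\ell_k$ satisfies $\ell_k\ge g(k+3)\ge k$. The suitable lengths are the infinitely many numbers $\ell_k$ with $k\ge k_0$.

Given a word~$w$ of length~$\ell$, we run $p_k$ for $\ell$ steps for each~$k$ with $k_0\le k\le\ell$. If none of them halts after exactly $\ell$ steps, then $\ell$ is not suitable, and we reject. Otherwise, we take such a~$k$ and map $w$ to $(p_k,\code(w))$. This pair has parameter $\kappa\le k+3$, so \eqref{eq:goal} holds.

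\proofparagraph{Primitive recursive functions.}
Here $p$ is always the empty string~$\varepsilon$. For $1\le|w|\le\lambda(d)$, let $x^d(w)\in\N^{d+3}$ be the concatenation of $s^d_{|w|}$ and $\code(w)$. Let
\[A=\{(\varepsilon,x^d(w))\mid d\ge1,\ w\in L,\ 1\le|w|\le\lambda(d)\}.\]
By Lemma~\ref{lem:bad}, $A\in\cls{NP}$. Suppose that $x^d(w')\le x^d(w)$. Then $s^d_{|w'|}$ is lexicographically at most $s^d_{|w|}$, so $|w'|\ge|w|$, and \eqref{eq:code} yields $w'=w$. Hence $(\varepsilon,x^d(w))\in A\up$ if and only if $w\in L$.

Given a word~$w$ of length $\ell\ge1$, we find the least $d\ge1$ with $\lambda(d)\ge\ell$ and map $w$ to $(\varepsilon,x^d(w))$. Since $d\le\ell$, this pair has size $2^{O(\ell^c)}$. Its parameter is $\kappa=d+4$. As $\ell$ tends to infinity, so does~$d$. Since $g$ is primitive recursive, we obtain for all large~$\ell$ that
\[g(d+4)<\Ack(d-1,d-1)\le\lambda(d-1)<\ell.\]
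So \eqref{eq:goal} holds for all but finitely many lengths.
\end{proof}

The next observation shows that part~(ii) cannot be based on $\cls{P}\ne\cls{NP}$ without also proving that $\cls{P}\ne\cls{NP}$ implies $\cls{E}\ne\cls{NE}$.

\begin{proposition}\label{prop:converse}
If $\G\in\cls{NP}$ and $\cls{E}=\cls{NE}$, then \GS\ can be solved in $|\Hyp|^{O(2^m)}$ time.
\end{proposition}

\begin{proof}
Write profiles with binary entries. A profile of length~$\ell$ then describes a hypergraph of size $2^{O(\ell)}$, so the set of feasible profiles is in NE, and hence in~E. The profile of $\Hyp$ has length $O(2^m\log|\Hyp|)$.
\end{proof}

\section{Supports in minor-closed classes}\label{sec:minor}

The tractable side of Theorem~\ref{thm:dichotomy} is a direct consequence of Courcelle's extension of Parikh's theorem to graphs.

\begin{theorem}[Semi-Linearity Theorem; \cite{Cou95}, {\cite[Chapter~7]{CE12}}]\label{thm:semilinear}
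Given $w\in\N$ and a monadic second-order formula $\varphi(X_1,\dots,X_d)$ on graphs, one can compute a formula of Presburger arithmetic that defines the set of all vectors $(|X_1|,\dots,|X_d|)$ such that $\varphi(X_1,\dots,X_d)$ holds in some graph of treewidth at most~$w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose first that $\G$ contains all planar graphs, and let $K\notin\G$. A graph that contains a subdivision of~$K$ has $K$ as a minor and so is not in~$\G$. Hence $\G$ is intermediate and Theorem~\ref{thm:lower}(i) applies.

Now suppose that some planar graph is not in~$\G$. Then the treewidth of the graphs in~$\G$ is bounded by a constant~$w$~\cite{RS86}, and $\G$ is defined by finitely many excluded minors~\cite{RS04}. Given~$m$, we write down a monadic second-order formula with free variables $X_S$, $S\subseteq[m]$, which states that
\begin{itemize}
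\item every vertex lies in exactly one set $X_S$,
\item for each $i\in[m]$, the set $\bigcup_{S\ni i}X_S$ induces a connected subgraph, and
\item the graph has none of the excluded minors.
\end{itemize}
Theorem~\ref{thm:semilinear} turns it into a Presburger formula that defines the feasible profiles. We eliminate the quantifiers of this formula, allowing congruences as atoms. Up to here, the running time is bounded by a computable function of~$m$. It remains to compute the profile of~$\Hyp$ and to evaluate the quantifier-free formula on it. This takes $f(m)\cdot|\Hyp|$ time for a computable~$f$.
\end{proof}

\section{Simulating computations with twins}\label{sec:sim}

It remains to prove Theorem~\ref{thm:sim}.

\paragraph{Outline of the proof.}
We construct hypergraphs with four special vertices, placed to the north, east, south, and west. A support that contains disjoint paths from north to south and from west to east can replace a crossing in a drawing of~$K$ (Lemma~\ref{lem:cross}). So we only have to understand supports without such paths.

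Every other vertex has a row color and a column color. The hyperedges force each component of a row color to reach from west to east, and each component of a column color to reach from north to south. These components then form a coarse grid (Lemma~\ref{lem:grid}). The number of hyperedges is independent of the size of this grid, since the colors repeat with period four.

The colors of the columns spell a word, which is the only nondeterministic choice. Further hyperedges force the cells of the grid to contain the computation table of a deterministic machine on that word. A cell may consist of many vertices and may be disconnected. This does no harm, because determinism forces all of its vertices to carry the same value. Finally, each column uses up a vertex in the top row, so the sizes of the twin classes limit how often each letter can occur.

\begin{definition}[Gadget, cross, flat support]
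A \emph{gadget} is a hypergraph with four distinct \emph{poles} $v_N,v_E,v_S,v_W$. Its other vertices are \emph{inner} vertices. A \emph{cross} in a support is a pair of vertex-disjoint paths, one from $v_N$ to~$v_S$ and one from $v_W$ to~$v_E$. A support is \emph{flat} if it can be drawn without crossings in a closed disk so that it meets the boundary exactly in $v_N,v_E,v_S,v_W$, in this cyclic order.
\end{definition}

\begin{lemma}\label{lem:cross}
Fix a graph~$K$. From a connected gadget~$\Hyp$ with $m$ hyperedges, one can compute in polynomial time a connected hypergraph $\Hyp^*$ with $O(m)$ hyperedges such that
\begin{enumerate}
\item if $\Hyp$ has a flat support, then $\Hyp^*$ has a planar support, and
\item if every support of $\Hyp$ contains a cross, then every support of $\Hyp^*$ contains a subdivision of~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K$ is a complete graph. Fix a straight-line drawing of~$K$ in which no three edges cross in one point. Around the crossings, choose pairwise disjoint small disks, each containing no vertex and meeting only the two crossing edges. Subdivide the edges at the four points where they meet the boundary of each disk, and delete their parts inside the disks. This yields a plane graph~$K'$.

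The hypergraph $\Hyp^*$ has the edges of~$K'$ as hyperedges of size two. In addition, it contains one copy of~$\Hyp$ for each disk, whose poles $v_N,v_E,v_S,v_W$ are the four boundary points in cyclic order. The copies are pairwise disjoint.

For~(i), draw a flat support of~$\Hyp$ into each disk. For~(ii), note that a support of $\Hyp^*$ contains~$K'$ and induces a support on each copy of~$\Hyp$. The two paths of a cross in a copy replace the two edge segments that were deleted from its disk. Together with~$K'$, all these paths form a subdivision of~$K$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $G$ be a graph that contains four poles, at least one inner vertex, and no cross. Suppose that the inner vertices are partitioned into \emph{rows}, each of which induces a connected subgraph and contains a neighbor of~$v_W$ and a neighbor of~$v_E$. Suppose that they are also partitioned into \emph{columns}, each of which induces a connected subgraph and contains a neighbor of~$v_N$ and a neighbor of~$v_S$. Then the following holds.
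\begin{enumerate}
\item Every row intersects every column.
\item The rows can be ordered so that edges between different rows join only consecutive rows, all inner neighbors of~$v_N$ lie in the first row, and all inner neighbors of~$v_S$ lie in the last row.
\item The same holds for the columns, with $v_W$ and $v_E$ in place of $v_N$ and~$v_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row and a column that are disjoint would give a cross. This proves~(i).

For~(ii), let $Q$ arise from $G-\{v_W,v_E\}$ by contracting each row to a single vertex. Since there is a column, $Q$ contains a path from $v_N$ to~$v_S$. Take a shortest one. If it missed some row, then $G$ would contain a path from $v_N$ to $v_S$ that avoids this row as well as $v_W$ and~$v_E$, and so $G$ would contain a cross. Hence the shortest path contains all vertices of~$Q$. As it is an induced path, it is equal to~$Q$, and it gives the required order. Part~(iii) is symmetric.
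\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $(p,x)$ with $x\in\N^d$ be given. We construct a list of connected gadgets with the following two properties. If $(p,x)\in A\up$, then one of them has a flat support. If one of them has a support without a cross, then $(p,x)\in A\up$. Applying Lemma~\ref{lem:cross} to each gadget then proves the theorem.

\proofparagraph{The machine.}
Fix a polynomial-time verifier for~$A$. That is, $(p,y)\in A$ if and only if the verifier accepts $(p,y,w)$ for some binary string~$w$, and then $w$ can be chosen of length polynomial in $\size{p,y}$. Let $\Lambda=\{a_1,\dots,a_d,0,1,\square\}$, where $\square$ is the blank symbol.

We construct a deterministic machine~$M$ with one two-way infinite tape, into which $p$ and $d$ are built. It starts on cell~$1$, with a word $u\in\Lambda^k$ in the cells $1,\dots,k$ and blanks elsewhere. It reads the cells $1,5,9,\dots$ until one of them is blank. Let $\bar u$ be the word read before this blank, let $y_i$ be the number of occurrences of $a_i$ in~$\bar u$, and let $w$ be the subsequence of zeros and ones in~$\bar u$. Using the left half of the tape as work space, $M$ runs the verifier on $(p,y,w)$ and gives the same answer.

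We can construct $M$ in $\kappa^{O(1)}$ time, and it halts within $(\kappa+|\bar u|)^{O(1)}$ steps. Hence we can compute a positive integer $t=\size{p,x}^{O(1)}$ such that the following holds.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item If $M$ accepts a word~$u$ in which, for each $i\in[d]$, at most $x_i$ positions $j\equiv1\pmod4$ have $u_j=a_i$, then $(p,x)\in A\up$.
\item If $(p,x)\in A\up$, then there is a word $\bar u$ without blanks, of length at most $t/4$ and with at most $x_i$ occurrences of each~$a_i$, such that $M$ accepts within $t$ steps when $\bar u$ is written into the cells $1,5,9,\dots$ of a blank tape.
\end{enumerate}

\proofparagraph{The table.}
We use a standard skewed form of the computation table. Let $\Delta$ be the set of possible contents of a tape cell: a tape symbol or, for the cell under the head, a pair of a state and a tape symbol. For an input $u\in\Lambda^k$, let $c_i(j)\in\Delta$ be the content of cell~$j$ after $i$ steps, where a halting configuration is repeated forever. There is a map $\phi\colon\Delta^3\to\Delta$, independent of~$u$, with $c_{i+1}(j)=\phi(c_i(j-1),c_i(j),c_i(j+1))$.

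Let $\Gamma=\Lambda\cup\{\#\}\cup\Delta^3$ be the set of \emph{values}. A value is \emph{accepting} if it is a triple whose last entry contains the accepting state. The \emph{table} of~$u$ is given by $T_u(i,0)=\#$ for $i\ge0$, by $T_u(0,j)=u_j$ for $j\in[k]$, and by
\[T_u(i,j)=\bigl(c_{i-1}(j-i-1),\ c_{i-1}(j-i),\ c_{i-1}(j-i+1)\bigr)\qquad(i\ge1,\ j\in[k]).\]
There is a map $\delta\colon\Gamma^2\to\Gamma$, independent of~$u$, such that
\begin{equation}\label{eq:rec}
T_u(i,j)=\delta\bigl(T_u(i-1,j),\ T_u(i,j-1)\bigr)\qquad(i\ge1,\ j\in[k]).
\end{equation}
Indeed, define the triple $\delta(\alpha,\beta)$ as follows. Its first two entries are the last two entries of~$\beta$ if $\beta$ is a triple, and they are blanks if $\beta=\#$. The latter is correct because the head has not visited the cells $-i$ and $1-i$ within $i-1$ steps. Its last entry is $\phi(\alpha)$ if $\alpha$ is a triple. If $\alpha\in\Lambda$, then the last entry is~$\alpha$, paired with the initial state if $\beta=\#$. On all other arguments, $\delta$ is arbitrary. Note that $|\Gamma|=\kappa^{O(1)}$.

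\proofparagraph{Types.}
A \emph{row color} is the symbol~$*$ or an element $r\in\Z_4$. A \emph{column color} is the symbol~$*$ or a pair $(q,a)\in\Z_4\times\Lambda$, where $a$ is called its \emph{letter}. The \emph{phases} of the colors $*$, $r$, and $(q,a)$ are $0$, $r$, and~$q$, respectively. Each \emph{type} has a row color~$\rho$, a column color~$\sigma$, and a value~$\val$. There are three kinds of types:
\begin{itemize}
\item the types $(\rho,*)$, which have value~$\#$;
\item the types $(*,(q,a))$, which have value~$a$;
\item the \emph{ordinary} types $(\rho,\sigma,\alpha,\beta)$ with $\rho\ne*$, $\sigma\ne*$, and $\alpha,\beta\in\Gamma$. They have value $\delta(\alpha,\beta)$, and we write $\upp=\alpha$ and $\lft=\beta$.
\end{itemize}

\proofparagraph{The gadgets.}
The list has one gadget $\Hyp_{P,\zeta}$ for each set~$P$ of types with $(*,*)\in P$ and each ordinary type $\zeta\in P$ with an accepting value. (The set~$P$ is a guess of the types that occur in an accepting table.) For each $\tau\in P$, the gadget has inner vertices of type~$\tau$. Their number is $x_i$ if $\tau=(*,(1,a_i))$, and it is $B=(2t+2)(3t+2)$ for all other types. Vertices inherit all attributes of their types. We single out a vertex~$o$ of type $(*,*)$ and a vertex~$z$ of type~$\zeta$.

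Let $O$ be the set of ordinary vertices. Let $X_\rho$ and $Y_\sigma$ be the sets of inner vertices with row color~$\rho$ and with column color~$\sigma$, respectively. Let $R_r$ and $C_q$ be the sets of inner vertices with row phase~$r$ and with column phase~$q$, where indices are taken modulo four. The hyperedges are as follows.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item $\{o,v_N\}$, $\{o,v_W\}$, $\{z,v_S\}$, and $\{z,v_E\}$.
\item $X_\rho\cup\{v_W\}$ and $X_\rho\cup\{v_E\}$ for each row color~$\rho$, and\\ $Y_\sigma\cup\{v_N\}$ and $Y_\sigma\cup\{v_S\}$ for each column color~$\sigma$.
\item $(O\cap X_\rho)\cup R_{r-1}\cup\{v_W\}$ for each row color $\rho\ne*$, where $r$ is its phase, and\\ $(O\cap Y_\sigma)\cup C_{q-1}\cup\{v_N\}$ for each column color $\sigma\ne*$, where $q$ is its phase.
\item For all $r,q\in\Z_4$ and $\gamma\in\Gamma$, the two sets
\begin{align*}
F^{\lft}_{r,q,\gamma}={}&\{v\in O\cap R_r\cap C_q\mid\lft(v)=\gamma\}\\
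&\cup\{v\in R_r\cap C_{q-1}\mid\val(v)=\gamma\}\cup C_{q-2}\cup\{v_N,v_W\},\\
F^{\upp}_{r,q,\gamma}={}&\{v\in O\cap R_r\cap C_q\mid\upp(v)=\gamma\}\\
&\cup\{v\in R_{r-1}\cap C_q\mid\val(v)=\gamma\}\cup R_{r-2}\cup\{v_N,v_W\}.
\end{align*}
\end{enumerate}
Each gadget is connected by (H1) and~(H2). There are $\kappa^{O(1)}$ types and $\kappa^{O(1)}$ hyperedges per gadget, so the list can be computed within the claimed time.

\proofparagraph{From an accepting run to a flat support.}
Suppose that $(p,x)\in A\up$, and take $\bar u$ as in~(M2). Let $j^*$ be the cell on which $M$ halts, so that $|j^*-1|\le t$. Put $h=2t+1$ and $k=j^*+2t$. Then $4|\bar u|<k\le3t+1$. Let $u\in\Lambda^k$ have the letters of $\bar u$ in the positions $1,5,9,\dots$ and blanks elsewhere. The last entry of $T_u(h,k)$ is $c_{2t}(j^*)$, so $T_u(h,k)$ is accepting.

We assign a type to each position $(i,j)$ with $0\le i\le h$ and $0\le j\le k$. Its row color is $*$ if $i=0$ and $i\bmod4$ otherwise. Its column color is $*$ if $j=0$ and $(j\bmod4,u_j)$ otherwise. If $i,j\ge1$, then $\upp=T_u(i-1,j)$ and $\lft=T_u(i,j-1)$. By~\eqref{eq:rec}, the type of $(i,j)$ has value $T_u(i,j)$.

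Let $P$ be the set of assigned types and let $\zeta$ be the type of $(h,k)$. There are at most $B$ positions, and each type $(*,(1,a_i))$ is assigned at most $x_i$ times. So we can place distinct vertices of $\Hyp_{P,\zeta}$ of the correct types on the positions, with $o$ on $(0,0)$ and $z$ on $(h,k)$. Join them to form a grid graph. Make $v_N$, $v_S$, $v_W$, and $v_E$ adjacent to all vertices with $i=0$, $i=h$, $j=0$, and $j=k$, respectively, and add the edge $\{v_N,v_W\}$. Each remaining inner vertex has a type in~$P$, and we attach it as a leaf to a grid vertex of the same type. The resulting graph can be drawn in a disk with the poles on the boundary in the required order.

Every hyperedge that contains one of the leaves also contains its neighbor. Thus we may ignore the leaves when checking connectivity. The hyperedges in (H1) and (H2) are clearly connected. For (H3) and~(H4), note that each set $C_q$ is a union of full grid columns, all attached to~$v_N$. Each vertex of $O\cap Y_\sigma$ has its left neighbor in $C_{q-1}$, which settles the hyperedges for columns in~(H3). In $F^{\lft}_{r,q,\gamma}$, the part $C_{q-2}\cup\{v_N,v_W\}$ is connected. The left neighbor of a vertex in the second set lies in $C_{q-2}$ or is~$v_W$. The left neighbor of a vertex in the first set lies in the second set. Hence this hyperedge is connected. The remaining hyperedges are handled by exchanging rows and columns. So we have found a flat support.

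\proofparagraph{The grid in a support without a cross.}
Conversely, let $G$ be a support without a cross of some gadget $\Hyp_{P,\zeta}$. Define the rows as the vertex sets of the components of the graphs $G[X_\rho]$, and the columns as those of the graphs $G[Y_\sigma]$. By~(H2), Lemma~\ref{lem:grid} applies, and we order the rows and columns accordingly.

By~(H1), the vertex $o$ lies in the first row and in the first column, so both have color~$*$. It follows that
\begin{equation}\label{eq:guard}
\text{no ordinary vertex is adjacent to $v_N$ or $v_W$.}
\end{equation}
Likewise, $z$ lies in the last row and in the last column, so neither of them has color~$*$.

Number the rows by consecutive integers so that the last row of color~$*$ has number~$0$, and let $h\ge1$ be the number of the last row. Number the columns in the same way, and let $k\ge1$ be the number of the last column. We will not use rows and columns with negative numbers. \emph{Cell} $(i,j)$ is the intersection of row~$i$ and column~$j$. All cells are nonempty, and the cells with $i,j\ge1$ consist of ordinary vertices. For $j\in[k]$, let $u_j$ be the letter of the color of column~$j$, and let $u=u_1\cdots u_k$.

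\proofparagraph{Phases.}
We claim that column~$j$ has phase $j\bmod4$ for $0\le j\le k$. Column~$0$ has phase~$0$. So it suffices to show, for $j=k,k-1,\dots,1$, that the phase of column $j-1$ is one less than the phase of column~$j$.

Let column~$j$ have color~$\sigma$ and phase~$q$. Take a vertex in cell $(h,j)$ and a path from it to~$v_N$ inside the hyperedge $(O\cap Y_\sigma)\cup C_{q-1}\cup\{v_N\}$. Let $v'$ be the first vertex of this path outside column~$j$. Its predecessor has column phase~$q$ and is therefore ordinary. So $v'\ne v_N$ by~\eqref{eq:guard}. Also $v'\notin Y_\sigma$, because column~$j$ is a component of $G[Y_\sigma]$. Hence $v'\in C_{q-1}$. By Lemma~\ref{lem:grid}, $v'$ lies in column $j-1$ or $j+1$. If column $j+1$ exists, then it has phase $q+1\ne q-1$ by the previous step. Thus column $j-1$ has phase $q-1$, as claimed.

Symmetrically, row~$i$ has phase $i\bmod4$ for $0\le i\le h$.

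\proofparagraph{Values.}
We show by induction on $i+j$ that every vertex in cell $(i,j)$ has value $T_u(i,j)$, for $0\le i\le h$ and $0\le j\le k$. If $i=0$ or $j=0$, then this holds by the definition of the types.

Let $i,j\ge1$, let $v$ be a vertex in cell $(i,j)$, and let $\gamma=\lft(v)$. Then $v$ lies in the hyperedge $F^{\lft}_{i,j,\gamma}$. Take a path from $v$ to~$v_N$ inside this hyperedge, and let $v'$ be its first vertex outside cell $(i,j)$. By~\eqref{eq:guard}, $v'$ is an inner vertex. By Lemma~\ref{lem:grid}, it lies in a cell $(i',j')$ with $|i'-i|\le1$ and $|j'-j|\le1$. In particular, $i',j'\ge0$, so its phases are $i'$ and $j'$ modulo four.

Since $j'\not\equiv j-2\pmod4$, the vertex $v'$ belongs to one of the first two sets in the definition of $F^{\lft}_{i,j,\gamma}$. Both are contained in~$R_i$, so $i'=i$, and hence $j'\ne j$. This excludes the first set. So $v'$ is in the second set, which means that $j'=j-1$ and $\val(v')=\gamma$. By induction, $\lft(v)=T_u(i,j-1)$.

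The same argument with $F^{\upp}_{i,j,\upp(v)}$ gives $\upp(v)=T_u(i-1,j)$. Now $\val(v)=T_u(i,j)$ follows from~\eqref{eq:rec}.

\proofparagraph{Counting the letters.}
The vertex $z$ lies in cell $(h,k)$ and has an accepting value. Hence $T_u(h,k)$ is accepting, and $M$ accepts~$u$. If $j\equiv1\pmod4$ and $u_j=a_i$, then the nonempty cell $(0,j)$ consists of vertices of type $(*,(1,a_i))$. The cells are disjoint and there are at most $x_i$ vertices of this type. So there are at most $x_i$ such positions~$j$, and $(p,x)\in A\up$ by~(M1).
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\PS\ is solvable in linear time for every fixed number of hyperedges, and yet a single algorithm that is polynomial for every fixed number exists only if there is a p-optimal proof system. The whole difficulty lies in the negative answers. On a \textsc{yes}-instance, repeating Step~1 in the proof of Theorem~\ref{thm:equiv} finds a planar support in $f(m)\cdot|\Hyp|$ time for some function~$f$. What is missing is a way to tell when to give up, and this is where short proofs come in.

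We close with three questions. First, does $\cls{E}\ne\cls{NE}$ rule out a fixed-parameter algorithm for every computable function~$f$, and not only for the primitive recursive ones? The variant of \Halt\ that asks for acceptance after \emph{exactly} $t$ steps is fixed-parameter tractable if and only if $\cls{E}=\cls{NE}$ (see~\cite{CMY24}). However, that variant is not monotone, and our way around monotonicity stops at Ackermannian growth.

Second, would a p-optimal proof system even give an algorithm for \PS\ whose exponent does not depend on~$m$? By Theorem~\ref{thm:equiv}, this is equivalent to the same question for \Halt.

Finally, Theorem~\ref{thm:dichotomy} says that, among minor-closed classes, only bounded treewidth leads to fixed-parameter tractability. Our supports have vertices of large degree, and it would be interesting to extend the classification to classes that are closed under topological minors, such as the planar graphs of maximum degree three.

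\end{document}
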